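# Closed formulas for the Dyer–Lashof–Cohen operations on $E_d$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S_d$ be the $E_d$-suboperad of the surjection operad. Tourtchine found formulas in $\mathcal S_2$ for Cohen's operations $\xi_1,\zeta_1$, and embedded the Fox–Neuwirth complex of the plane in $\mathcal S_2$. He left both problems open for $d\ge3$. We solve them for every $d$ and every prime. The embedding is a cancellation-free sum over words that decompose into forests. It gives hook length formulas in $\mathcal S_d$ for $\xi_{d-1}$, for $\zeta_{d-1}$, and for all iterates of $\xi_{d-1}$.

## 1. Introduction

The surjection operad $\mathcal S$ has a filtration $\mathcal S_1\subset\mathcal S_2\subset\cdots$ in which $\mathcal S_d$ is equivalent to the chains on the little $d$-cubes [MS, BF]. The operad $\mathcal S_2$ acts on Hochschild cochains, and $\mathcal S$ acts on the cochains of a space. By F. Cohen [C], the mod $p$ homology operations of $\mathcal S_d$-algebras are generated by the product, the Browder bracket, and operations $\xi_i,\zeta_i$ with $1\le i\le d-1$. The operations $\xi_i,\zeta_i$ come from $\mathcal S_{i+1}$.

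**Previous results.** For $p=2$, the operation $\xi_i(x)=x\cup_i x$ is given by Steenrod's formula. For odd $p$ there are two kinds of results.

* *The case $d=2$.* Tourtchine [T] proved that
$$\xi_1(x)=x^{[p]},\qquad \zeta_1(x)=\sum_{i=1}^{p-1}\frac{(-1)^i}{i}\,x^{[i]}*x^{[p-i]},\qquad x^{[n]}=x\{x\}\cdots\{x\}.$$
He also constructed a quasi-isomorphism $\mathcal F_2\to\mathcal S_2$ from the Fox–Neuwirth complex. Kaufmann and Zhang [KZ] gave a cellular counterpart using permutohedra.

* *The case $d=\infty$.* González-Díaz and Real [GR] gave a cochain-level construction. Kaufmann and Medina-Mardones [KM] gave explicit representatives in $\mathcal S$ at all primes; see also [BM, CM]. These representatives need not lie in the required stage of the filtration. For $p=3$, the construction of [KM] uses $12312+13123+12323$ in the degree of $\xi_1$, and none of these three words lies in $\mathcal S_2$.

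In the last section of [T], Tourtchine asks for formulas for $\xi_i$ with $i\ge2$ and $p\ge3$, noting that [GR] does not respect the filtration. He also reports that he could not construct the analogous map $\mathcal F_d\to\mathcal S_d$ for $d\ge3$. The existence of some such map is formal, and the methods of [B, BF] can compute one. I know of no previous closed formula for it, or for $\xi_{d-1},\zeta_{d-1}$ in $\mathcal S_d$, when $d\ge3$ and $p$ is odd.

**New results.** Theorem A gives a closed formula for an integral equivariant homotopy equivalence $\mathcal F_d\to\mathcal S_d$, for every $d$ and every arity. Theorem B gives $\xi_{d-1}$ and $\zeta_{d-1}$ in $\mathcal S_d$, with their exact normalization. Theorem C treats composites of $\xi_{d-1}$ and the bracket.

**Borrowed tools.** The contraction of $\mathcal S$ comes from [MS, BF], and it is used to build chain maps in [KM, BM]. The carriers in §4 are Berger's complete graphs [B], which Fresse [F] applied to iterated bar complexes. The map $c$ in §7 is a version of the suspension morphism of [BF]. Greedy decomposition into forests is a familiar device in graph theory [NI].

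## 2. Definitions and statements

Gradings are homological. Throughout, $X$ is a set with $n\ge1$ elements.

### 2.1. The surjection operad

We use the conventions of [BF]. A *word* on $X$ is a sequence $u=u_1\cdots u_L$ that uses every element of $X$ and has no equal neighbours. Other sequences are read as $0$. The words form a basis of $\mathcal S(X)$, with $\deg u=L-n$. Permutations act by relabelling.

A *caesura* is a position whose letter occurs again later. The differential is the signed sum of all deletions of one position. Deleting the $j$-th caesura has sign $(-1)^{j-1}$. Deleting the last occurrence of a letter has the sign opposite to that of its preceding occurrence.

To form $u\circ_a v$, cut $v$ into as many consecutive pieces as there are occurrences of $a$ in $u$, with adjacent pieces overlapping in one position. Substitute the pieces for these occurrences, and sum over all cuts. The caesuras of each resulting word correspond to those of $u$ and those of $v$. Here a caesura of $u$ with letter $a$ corresponds to the last position of its piece, and a caesura of $v$ corresponds to its last copy. The sign is that of the resulting shuffle of the caesuras of $u$ with those of $v$.

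Let $\mu_u(a,b)$ be the number of changes of letter in the subsequence of $a$'s and $b$'s of $u$. The suboperad $\mathcal S_d$ is spanned by the words with $\mu_u(a,b)\le d$ for all $a\neq b$.

### 2.2. The Fox–Neuwirth complex

A *cell* $T$ consists of a total order on $X$ and partitions $\pi_0,\pi_1,\dots$ of $X$ into intervals. We require that $\pi_0=\{X\}$, that $\pi_{k+1}$ refines $\pi_k$, and that $\pi_k$ is discrete for $k\ge d$. The members of $\pi_k$ are the *$k$-blocks*. The *children* of a $k$-block are the $(k+1)$-blocks it contains.

The cell $T$ describes a convex set $C_T$ of configurations $X\hookrightarrow\mathbb R^d$. These are the configurations with the given lexicographic order in which two points share their first $k$ coordinates exactly when they lie in one $k$-block.

For $k\ge1$, let $e^k_a$ be the linear function "$k$-th coordinate of the point $a$", and put $e^k_{ab}=e^k_a-e^k_b$. Let $N(T)$ be the lattice spanned by all $e^k_{ab}$ with $a,b$ in one $k$-block. Its rank is the codimension of $C_T$, which we call $\deg T$. A *coorientation* of $T$ is a generator $o$ of the top exterior power of $N(T)$. The group $\mathcal F_d(X)$ is generated by the pairs $(T,o)$, subject to $(T,-o)=-(T,o)$.

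A *face* $T'$ of $T$ is obtained as follows. Choose $1\le k<d$ and a $k$-block $D$. Write $D=B\sqcup A$, where $B$ and $A$ are nonempty unions of children of $D$. Replace $D$ in $\pi_k$ by $B$ and $A$, and place $B$ before $A$, keeping the order within each. We call this the splitting $B|A$. The differential is
$$\partial(T,o)=\sum_{T'}(T',o'),\qquad o=e^k_{ab}\wedge o'\quad(a\in A,\ b\in B).\tag{1}$$
The function $e^k_{ab}$ vanishes on $C_T$ and is positive on $C_{T'}$. Thus (1) is the transpose of the cellular boundary of the Fox–Neuwirth decomposition of the one-point compactified configuration space [GS], written with coorientations. This is the complex $\mathcal F_d$ of [T]. It is a subcomplex of $\mathcal F_{d+1}$.

### 2.3. Admissible words

The *$i$-th step* of a word $u$ is the arrow $u_i\to u_{i+1}$. Assign levels to the steps from right to left:

> The *level* $\ell_i$ is the least $k\ge0$ such that $u_i$ and $u_{i+1}$ are not connected, ignoring directions, by the steps $j>i$ of level $k$.

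The steps of level $k$ form a forest on $X$. Its components are the *$k$-blocks* of $u$. By construction, the $(k+1)$-blocks refine the $k$-blocks. The steps of level $0$ form a spanning tree, and $\ell_i\geq 1$ exactly when $i$ is a caesura. Passing to a suffix does not change levels.

The *leader* of a set of letters is the member that occurs first in the word.

**Definition.** A word $u$ is *admissible* if the following holds for every step $i$ of level $k\ge1$. Let $v=u_{i+1}\cdots u_L$, and let $A\ni u_i$ and $B\ni u_{i+1}$ be the $k$-blocks of $v$ containing these letters. Then:

* **(A1)** $u_i$ is the leader of $A$ in $v$;
* **(A2)** some step of $v$ of level $k-1$ joins $A$ and $B$.

An admissible word is *adapted* to a cell $T$ if it has the same $k$-blocks as $T$ for every $k$, and $u_i<_Tu_{i+1}$ whenever $u_i$ and $u_{i+1}$ lie in different $(\ell_i+1)$-blocks.

Put
$$\omega(u)=\bigwedge_{i:\ \ell_i\ge1}e^{\ell_i}_{u_iu_{i+1}},$$
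with factors in increasing order of $i$. If $u$ is adapted to $T$, these factors form a basis of $N(T)$. Hence $\omega(u)/o=\pm1$ for each coorientation $o$.

**Theorem A.** *For every $d\ge1$ and every $X$, the formula*
$$I(T,o)=\sum_{u\text{ adapted to }T}\frac{\omega(u)}{o}\;u$$
*defines an injective chain map $I:\mathcal F_d(X)\to\mathcal S_d(X)$. It is a chain homotopy equivalence of complexes of $\mathbb Z[\Sigma_X]$-modules, and it commutes with the inclusions from stage $d$ to stage $d+1$.*

### 2.4. The operations

Fix $d\ge2$. An admissible word on $\{1,\dots,n\}$ is *complete* if its steps of level $k$ form a spanning tree for each $k<d$, and it has no other steps. By Lemma 1 below, its steps of level $d-1$ then form a tree $\Gamma(u)$ directed away from the root $u_1$.

Let $h_u(a)$ be the number of descendants of $a$ in $\Gamma(u)$, including $a$. Put
$$H(u)=\prod_{a\ne u_1}h_u(a).$$
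Define the sign $\varepsilon(u)$ by $\omega(u)=\varepsilon(u)\,o_n$, where
$$o_n=\theta_{n-1,n}\wedge\cdots\wedge\theta_{1,2},\qquad\theta_{a,b}=e^{d-1}_{ab}\wedge\cdots\wedge e^1_{ab}.$$
Let $W_{d,n}$ be the set of complete words whose letters first occur in the order $1,\dots,n$. Write $u^-$ for $u$ with its first position deleted. Finally, put
$$\tau_n=\sum_{\substack{u\text{ complete}\\ \Gamma(u)\text{ increasing}}}\varepsilon(u)\,u,\qquad x^{[n]}=\tau_n(x,\dots,x),$$
where "increasing" means that labels increase along arrows.

**Theorem B.** *Let $p$ be a prime and $x$ a cycle in an $\mathcal S_d$-algebra over $\mathbb F_p$. If $p$ is odd, assume $|x|\equiv d-1\pmod 2$. All complete words lie in $\mathcal S_d$, and Cohen's operations are represented by*
$$\xi_{d-1}(x)=x^{[p]}=-\sum_{u\in W_{d,p}}\frac{\varepsilon(u)}{H(u)}\;u(x,\dots,x),$$
$$\zeta_{d-1}(x)=\sum_{u\in W_{d,p}}\frac{\varepsilon(u)}{h_u(u_2)\,H(u)}\;u^-(x,\dots,x)\qquad(p\text{ odd}).$$

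In particular, let $p$ be odd and let $x$ be a cocycle of degree $q$ on a space. For $0\le 2s<q$, the Steenrod power $P^sx$ is represented by $x^{[p]}$ formed with $d=q-2s+1$.

**Example.** The first case left open in [T] is $p=d=3$. The set $W_{3,3}$ has five elements.

| $u$ | levels of the steps | $\varepsilon(u)$ | $H(u)$ | $h_u(u_2)$ |
|---|---|---|---|---|
| 1212323 | 2,1,0,2,1,0 | $+$ | 2 | 2 |
| 1231323 | 2,2,1,0,1,0 | $-$ | 2 | 2 |
| 1232123 | 2,2,1,1,0,0 | $+$ | 2 | 2 |
| 1232313 | 2,2,1,0,1,0 | $+$ | 2 | 2 |
| 1213132 | 2,1,2,1,0,0 | $+$ | 1 | 1 |

For $x$ of even degree, after relabelling the words $u^-$, we obtain
$$\xi_2(x)=(1212323-1231323+1232123+1232313+2\cdot1213132)(x,x,x),$$
$$\zeta_2(x)=(121313-123212+121312+121232+123231)(x,x,x).$$
Over $\mathbb Z$, the boundary of the first expression is three times the second.

For the last theorem, let $x_1,\dots,x_m$ be cycles as in Theorem B. Take noncommuting variables $t_i$ of degree $|x_i|+d-1$. On polynomials without constant term, define a linear map by
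$$\tau(t_{i_1}\cdots t_{i_n})=\tau_n(x_{i_1},\dots,x_{i_n}).$$
Let $\mathfrak L\subset\mathbb F_p\langle t_1,\dots,t_m\rangle$ be the restricted Lie subalgebra generated by the $t_i$. For cycles as in Theorem B, we fix the sign of the Browder bracket by $[x,y]=\tau_2(x,y)-\tau_2(y,x)$.

**Theorem C.** *The map $\tau$ sends $\mathfrak L$ to cycles. For homogeneous $f,g\in\mathfrak L$, the identities*
$$\tau(fg-gf)=[\tau f,\tau g],\qquad\tau(f^p)=\xi_{d-1}(\tau f)$$
*hold in homology. In particular, the $r$-fold iterate $\xi_{d-1}^{\,r}(x)$ is represented by*
$$x^{[p^r]}=\sum_{u\in W_{d,p^r}}\varepsilon(u)\frac{(p^r-1)!}{H(u)}\;u(x,\dots,x),$$
*where the coefficients are integers.*

## 3. The structure of adapted words

Let $D$ be a $k$-block of a word $u$. Define a directed graph $\Gamma^k_u(D)$ whose vertices are the children of $D$. Its arrows are the steps of level $k$ that join different children of $D$. The order condition in the definition of "adapted" says that all arrows of all these graphs are increasing.

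**Lemma 1.** *If $u$ is admissible, then $\Gamma^k_u(D)$ is a tree directed away from a root. The root is the child containing the leader of $D$. If $u$ is adapted to $T$, the leader of every block is its minimum in $T$.*

*Proof.* Induct on the length of $u$. Write $u=av$, let $b=v_1$, and let $k$ now denote the level of the first step.

If $k=0$, the letter $a$ does not occur in $v$. The graph of the $0$-block acquires a new vertex $\{a\}$, with an arrow to the old root. The only other change is the appearance of the singleton blocks $\{a\}$.

If $k\ge1$, the step merges two $k$-blocks $A\ni a$ and $B\ni b$ of $v$. Only blocks containing $a$ are affected. Consider the $j$-block of $u$ containing $a$.

* For $j>k$, the graph is unchanged. By (A1), $a$ was already the leader.
* For $j=k$, the trees of $A$ and $B$ are joined by a new arrow. By (A1), it goes from the root of the first to the root of the second.
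* For $j=k-1$, the old root is $B$. By (A2) the old tree has an arrow $B\to A$. The new graph is obtained by contracting this arrow.
* For $j<k-1$, the graph is unchanged. The old leader $b$ and the new leader $a$ lie in the same child.

This proves the first two assertions. If $u$ is adapted to $T$, each root is the smallest child. The last assertion follows by descending induction on the level of the block. ∎

For $a\in X$ and $n\ge2$, define three linear maps.

* $s_a:\mathcal S(X)\to\mathcal S(X)$ prepends $a$.
* $i_a:\mathcal S(X\setminus a)\to\mathcal S(X)$ prepends $a$.
* $r_a:\mathcal S(X)\to\mathcal S(X\setminus a)$ deletes $a$ from a word in which it occurs once, and kills all other words.

For cells $T_1,T_2$ on disjoint sets, let $T_1|T_2$ be the cell obtained by listing the $1$-blocks of $T_1$ and then those of $T_2$, with their internal structure. For now, regard $I$ as a graded map to $\mathcal S(X)$.

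**Lemma 2.** *Let $n\ge2$ and $a=\min T$.*

1. *If $T=a|T_1$, then $I(T,o)=i_aI(T_1,o)$.*
2. *If $\{a\}$ is not a $1$-block of $T$, then $I(T,o)=s_aI\partial(T,o)$.*

*Proof.* By Lemma 1, every word adapted to $T$ has the form $av$.

In case 1, the first step must have level $0$, so $a$ does not occur in $v$. For such words, $av$ is adapted to $T$ exactly when $v$ is adapted to $T_1$, and $\omega(av)=\omega(v)$.

In case 2, the faces with minimum $a$ contribute nothing, since $s_a$ kills words beginning with $a$. Consider the pairs $(T',v)$ in which $T'$ is a face with $\min T'\ne a$ and $v$ is adapted to $T'$. We show that $(T',v)\mapsto av$ is a bijection onto the words adapted to $T$.

Take such a pair, with $T'$ given by a splitting $B|A$ of a $k$-block $D$. Put $b=v_1=\min T'$. The orders of $T$ and $T'$ differ only on pairs with one member in $A$ and one in $B$. Hence $a\in A$ and $b\in B$, and $B,A$ are the first two $k$-blocks of $T'$. They have the same parent, so the first step of $av$ has level $k$, and $av$ has the blocks of $T$.

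The letter $a$ is the minimum of $A$, so Lemma 1 gives (A1). In the tree of the parent block, the arrow entering $A$ comes from a smaller child, which must be $B$. This gives (A2).

The graphs of $av$ are obtained from those of $v$ by contracting $B\to A$ and adding an arrow out of the smallest child of $D$. All their arrows are therefore increasing in $T$. So $av$ is adapted to $T$.

Conversely, let $av$ be adapted to $T$, and put $b=v_1$. The first step has level $k\ge1$, since otherwise $\{a\}$ would be a $1$-block. It merges two $k$-blocks $A\ni a$ and $B\ni b$ of $v$. A face to which $v$ is adapted must have the blocks of $v$ and minimum $b$, so it can only be the splitting $B|A$. In the graphs of $v$, the only arrow between $A$ and $B$ is $B\to A$, by Lemma 1. Every other arrow is also an arrow for $av$. Thus $v$ is adapted to this face, and we have a bijection.

Finally, $\omega(av)=e^k_{ab}\wedge\omega(v)$, so the signs agree with (1). ∎

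**Lemma 3.**

1. *$I(T_1|T_2,o_1\wedge o_2)$ is the concatenation $I(T_1,o_1)\,I(T_2,o_2)$.*
2. *If $a\in X$ and $\{a\}$ is not a $1$-block of $T$, then $r_aI(T,o)=0$.*

*Proof.* (1) Induct on the degree of $T_1$ plus its number of letters. Let $a=\min T_1$. If $\{a\}$ is a $1$-block, apply Lemma 2(1). Otherwise apply Lemma 2(2). The faces that split a block of $T_2$ have minimum $a$ and contribute nothing. The induction hypothesis applies to the other faces.

(2) Suppose that $a$ occurs exactly once in a word adapted to $T$. Some step of level $1$ meets $a$. The step $a\to b$ leaving $a$, if it exists, has level $0$. So there is a step $c\to a$ of level $1$. In particular $c$ occurs again later, and $b$ exists.

In the suffix $ab\cdots$, the set $\{a\}$ is a $1$-block, and the only step meeting it is $a\to b$. By (A2), the $1$-block of $c$ in this suffix contains $b$. Its leader is then $b$, so $c=b$ by (A1). Deleting $a$ therefore produces two equal neighbours. ∎

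*Remark.* For $d=2$, Lemmas 2 and 3 show that the words adapted to a cell with one $1$-block are the words $a\,v_B\,v_A$, where $X=B\sqcup A$ and $a=\min X\in A$. Here $v_B$ and $v_A$ are words of the same kind on $B$ and $A$. This is the recursion for the contour words of increasing planar trees, which are the terms of $x_1\{x_2\}\cdots\{x_n\}$. So for $d=2$ we recover Tourtchine's formula, up to sign conventions.

## 4. Proof of Theorem A

Equivariance and compatibility with the inclusions are clear from the definition.

### 4.1. The map $I$ is a chain map

We use the standard identity
$$\partial s_a+s_a\partial=1-i_ar_a.\tag{2}$$
To check it, first suppose that $u$ does not begin with $a$. In $\partial(au)$, deleting the first position gives $u$. The other deletions give $-s_a\partial u$, with the additional term $-i_ar_au$ if $a$ occurs once in $u$. If instead $u=av$, both sides of (2) give $u$ when $a$ occurs in $v$, and $0$ otherwise.

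The map $i_a$ is an injective chain map, so (2) shows that $r_a$ is also a chain map. Moreover $r_ai_a=1$.

We prove $\partial I(T,o)=I\partial(T,o)$ by induction on $n+\deg T$. The case $n=1$ is trivial. Let $a=\min T$. If $\{a\}$ is a $1$-block, the claim follows from Lemma 2(1).

Otherwise put $z=I\partial(T,o)$. By induction $\partial z=0$. Lemma 2(2) and (2) give
$$\partial I(T,o)=\partial s_az=z-i_ar_az.$$
It remains to show that $r_az=0$.

By Lemma 3(2), only faces in which $\{a\}$ is a $1$-block contribute to $r_az$. Either there are none, or there are exactly two: the splittings $\{a\}|(D\setminus a)$ and $(D\setminus a)|\{a\}$ of the first $1$-block $D$. These two faces have the same lattice $N$. By (1) they receive opposite coorientations, because $e^1_{ab}=-e^1_{ba}$. By Lemma 3(1), their contributions cancel after $a$ is deleted.

### 4.2. The image lies in $\mathcal S_d$

A *weighted order* $\kappa$ consists of a total order on $X$ and a weight $\mu(a,b)\in\{1,\dots,d\}$ for each unordered pair. Write $\kappa'\le\kappa$ if, for every pair, either $\mu'<\mu$, or $\mu'=\mu$ and the two orders agree on that pair.

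A word $u\in\mathcal S_d(X)$ has a weighted order $\kappa(u)$, given by the order of first occurrences and the weights $\mu_u$. A cell $T$ has a weighted order $\kappa(T)$, given by its order and the weights
$$\mu_T(a,b)=\min\{k:\ a,b\text{ lie in different }k\text{-blocks}\}.$$
Every term in the boundary of a word or a cell has smaller or equal weighted order. So the basis elements with weighted order $\le\kappa$ span subcomplexes $\mathcal S_\kappa\subset\mathcal S_d(X)$ and $\mathcal F_\kappa\subset\mathcal F_d(X)$.

Let $a$ be the minimum of $\kappa$. Then $s_a$ preserves $\mathcal S_\kappa$. Indeed, prepending $a$ raises $\mu_u(a,b)$ by one if $b$ occurs before $a$, and in that case $\mu_u(a,b)<\mu(a,b)$. Otherwise the weight is unchanged. The maps $i_a$ and $r_a$ also restrict to maps between $\mathcal S_\kappa$ and $\mathcal S_{\kappa|X\setminus a}$.

Lemma 2 and induction now give $I(T,o)\in\mathcal S_{\kappa(T)}$. Hence
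$$I(\mathcal F_\kappa)\subset\mathcal S_\kappa\subset\mathcal S_d(X).\tag{3}$$

### 4.3. The map $I$ is a homotopy equivalence

Both complexes are augmented by sending each total order, in degree $0$, to $1$. The augmented complex $\mathcal S_\kappa$ is acyclic, by (2) and induction on $n$.

For $\mathcal F_\kappa$, let $U_\kappa$ be the union of the sets $C_T$ with $\kappa(T)\le\kappa$. It consists of the points $y\in(\mathbb R^d)^X$ such that, for every pair $a<_\kappa b$ with weight $\mu$,
$$(y_a^1,\dots,y_a^{\mu-1})\ne(y_b^1,\dots,y_b^{\mu-1})\quad\text{or}\quad y_a^\mu<y_b^\mu.$$
Thus $U_\kappa$ is open. Its cells compute its Borel–Moore homology. By Poincaré duality, the dual of $\mathcal F_\kappa$ computes $H^*(U_\kappa)$.

The space $U_\kappa$ is contractible. Choose real numbers $\rho_a$ that increase strictly in the order of $\kappa$. For $k=d,d-1,\dots,1$ in turn, move all the coordinates $y_a^k$ linearly to $\rho_a$. During stage $k$:

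* pairs of weight greater than $k$ already satisfy the strict inequality;
* pairs of weight $k$ keep whichever alternative they satisfied;
* pairs of weight less than $k$ are unaffected.

So $\mathcal F_\kappa$, a finite complex of finitely generated free groups, is acyclic.

The group $\Sigma_X$ acts freely on words and on cells, so the equivariant acyclic carrier theorem applies. It gives an equivariant augmentation-preserving chain map $P:\mathcal S_d(X)\to\mathcal F_d(X)$ with $P(u)\in\mathcal F_{\kappa(u)}$.

By (3), both $PI$ and the identity are carried by $T\mapsto\mathcal F_{\kappa(T)}$. Likewise, both $IP$ and the identity are carried by $u\mapsto\mathcal S_{\kappa(u)}$. The same theorem gives equivariant homotopies $PI\simeq1$ and $IP\simeq1$.

### 4.4. The map $I$ is injective

It suffices to find, for each $T$, an adapted word for which all the trees of Lemma 1 are directed paths. Such a word determines the order of the children of every block, so it is adapted to no other cell.

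Induct as in §4.1, with $a=\min T$. If $T=a|T_1$, prepend $a$ to such a word for $T_1$.

Otherwise, choose $k\ge1$ such that the $k$-block $D\ni a$ has at least two children. Let $A$ be its first child. Take such a word for the face $(D\setminus A)|A$ and prepend $a$. By the proofs of Lemmas 1 and 2, the result is adapted to $T$. One path acquires a new initial vertex, and another has its first arrow contracted. So all the trees remain directed paths.

This completes the proof of Theorem A. ∎

## 5. Hook length formulas

From now on $d\ge2$. Let $T_n$ be the cell with order $1<\dots<n$ and a single $k$-block for each $k<d$. Then
$$\tau_n=I(T_n,o_n).$$
The relabellings of $T_n$ are exactly the cells of the top degree $(d-1)(n-1)$. Every complete word is adapted to one of them, and so lies in $\mathcal S_d$.

Let $M=\operatorname{sgn}^{\otimes(d-1)}$, and write $\bar u$ for the image of $u$ in $\mathcal S_d(n)\otimes_{\Sigma_n}M$. For $x$ as in Theorem B, the value $u(x,\dots,x)$ depends only on $\bar u$.

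**Proposition 4.** *For $n\ge2$, the following identities hold over $\mathbb Z$:*
$$\bar\tau_n=\sum_{u\in W_{d,n}}\varepsilon(u)\frac{(n-1)!}{H(u)}\,\bar u,\tag{4}$$
$$\partial\bar\tau_n=\sum_{u\in W_{d,n}}\varepsilon(u)\frac{n!}{(n-h_u(u_2))\,H(u)}\,\overline{u^-}.\tag{5}$$

*Proof.* A permutation $\sigma$ multiplies $o_n$ by $\operatorname{sgn}(\sigma)^{d-1}$. Therefore $\varepsilon(u)\bar u$ and $\varepsilon(u)\overline{u^-}$ are invariant under relabelling of $u$.

A rooted forest with $n$ vertices has $n!/\prod_ah(a)$ increasing labellings, where $h(a)$ counts the descendants of $a$, including $a$ [K, §5.1.4, Exercise 20]. Since $h_u(u_1)=n$, this gives (4).

For (5), use $\partial\tau_n=I\partial(T_n,o_n)$. Consider the admissible words $v$ with all levels less than $d$, one $(d-2)$-block, and two $(d-1)$-blocks. Call these blocks $B\ni v_1$ and $A$. The words adapted to faces of $T_n$ are exactly those $v$ whose steps of level $d-1$ are increasing. The face is then $B|A$.

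For any $v$ with this block structure, prepending the leader of $A$ gives a complete word. Condition (A2) holds because the steps of level $d-2$ form a spanning tree. Conversely, the first step of a complete word has level $d-1$, since the block partitions of every suffix are nested. Thus $u\mapsto u^-$ is a bijection from complete words to the words with this block structure.

By (1), it follows that
$$\partial\tau_n=\sum\varepsilon(u)\,u^-,$$
summed over the complete words for which $\Gamma(u)$ is increasing after the arrow $u_1\to u_2$ is removed. Removing this arrow changes only the hook length of $u_1$, from $n$ to $n-h_u(u_2)$. The forest hook formula gives (5). ∎

For $n=p$, the denominators in (4) and (5) are prime to $p$. So $\bar\tau_p$ is a cycle modulo $p$. Wilson's theorem gives
$$\bar\tau_p\equiv-\sum_{u\in W_{d,p}}\frac{\varepsilon(u)}{H(u)}\,\bar u,\qquad\frac1p\,\partial\bar\tau_p\equiv\sum_{u\in W_{d,p}}\frac{\varepsilon(u)}{h_u(u_2)H(u)}\,\overline{u^-}\pmod p.\tag{6}$$

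## 6. Normalization and proof of Theorem B

We determine the normalization by evaluating on a sphere. The reduced normalized cochains of $\Delta^{d-1}/\partial\Delta^{d-1}$ form an $\mathcal S$-algebra $\mathbb Z\iota$, with $|\iota|=1-d$ and zero differential. For $u\in\mathcal S(n)$ of degree $(d-1)(n-1)$, define $\chi(u)$ by
$$u(\iota,\dots,\iota)=\chi(u)\,\iota.$$

For $n\ge2$, call $u$ a *sweep word* if it consists of $d$ consecutive segments, each a permutation of all $n$ letters, with adjacent segments overlapping in one position. We call the segments *sweeps*.

**Lemma 5.** *For $n\geq 2$ and a word $u$ of degree $(d-1)(n-1)$, we have $\chi(u)=\pm1$ if $u$ is a sweep word, and $\chi(u)=0$ otherwise.*

*Proof.* The action on cochains is given by interval cuts [MS, BF]. On $\Delta^{d-1}$ it is a signed sum over sequences $0=m_0\le\dots\le m_L=d-1$. The input $a$ is evaluated on the concatenation of the integer intervals $[m_{i-1},m_i]$ with $u_i=a$.

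When all inputs are $\iota$, a term is nonzero exactly when each concatenation is $0,1,\dots,d-1$. Equivalently, for each vertex $j$, the intervals containing $j$ carry every letter exactly once. These intervals occupy consecutive positions, and exactly one interval contains both $j$ and $j+1$. Such a cut exists precisely when $u$ is a sweep word, and it is then unique. ∎

Let
$$z_n=1\,2\cdots n\cdots2\,1\,2\cdots$$
be the sweep word whose sweeps alternately increase and decrease. Put $Z_n=\varepsilon(z_n)z_n$; the next proof shows that $z_n$ is complete. Replacing $\iota$ by $-\iota$ changes the sign of $\chi(Z_2)$. We choose $\iota$ so that $\chi(Z_2)=1$.

**Lemma 6.** *For $n\ge2$, the only sweep word in $\tau_n$ is $z_n$, and $\chi(\tau_n)=1$.*

*Proof.* The sweeps of a sweep word, read from right to left, have levels $0,1,\dots,d-1$. Read a sweep of level $k\ge1$ from right to left. It starts at an endpoint of the path of level $k-1$, and adds one singleton block at each step. So (A1) is automatic. Condition (A2) says exactly that the sweep retraces the preceding path. Requiring the leftmost sweep to increase leaves only $z_n$. Hence $\chi(\tau_n)=\chi(Z_n)$.

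Now consider $Z_2\circ_1Z_n$. In each of its words, every occurrence of $n+1$ is either between two equal letters or in the last position. In a sweep word, such a position must be an endpoint of a sweep.

Number the endpoints of the sweeps $0,\dots,d$ from the left. Every sweep contains $n+1$ exactly once, and the first letter is not $n+1$. So $n+1$ occupies exactly the odd endpoints. These positions determine the cut of $z_n$. Cutting $z_n$ at its interior occurrences of $n$ produces $z_{n+1}$. Hence $z_{n+1}$ is the only sweep word in the composite, and it occurs once.

Let $\eta$ be the shuffle sign of this cut, and let $z_2'$ be $z_2$ written on the letters $n,n+1$. The correspondence of caesuras in §2.1 preserves both the step leaving a caesura and its level. Therefore
$$\omega(z_{n+1})=\eta\;\omega(z_2')\wedge\omega(z_n).$$
Since $o_{n+1}=\theta_{n,n+1}\wedge o_n$, we get $\varepsilon(z_{n+1})=\eta\,\varepsilon(z_2)\varepsilon(z_n)$. So the sweep term of $Z_2\circ_1Z_n$ is exactly $Z_{n+1}$. By Lemma 5,
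$$Z_{n+1}(\iota,\dots,\iota)=Z_2\bigl(Z_n(\iota,\dots,\iota),\iota\bigr).$$
Induction gives $\chi(Z_n)=1$. ∎

We use the following standard facts about Cohen's operations [C, M]; see also the last section of [T].

* The operation $\xi_{d-1}$ is induced by a class in
$$G=H_{(d-1)(p-1)}\bigl(\mathcal S_d(p)\otimes_{\Sigma_p}M/pM\bigr).$$
For odd $p$, the operation $\zeta_{d-1}$ is induced by the Bockstein of this class.
* For odd $p$, on a class of degree $q$ in an $E_\infty$-algebra, $\xi_{d-1}$ equals $Q^s$ with $2s=q+d-1$. The normalizing constant of $Q^s$ is $(-1)^s\nu(q)$, where $\nu(2j+\delta)=(-1)^j\bigl(\tfrac{p-1}2\bigr)!^{\,\delta}$ for $\delta\in\{0,1\}$. This constant is unchanged by $q\mapsto q+2$, so the same class in $G$ serves for all permitted $q$.
* On $H^{d-1}$ of a space, $\xi_{d-1}$ is thus $P^0$, or $Sq^0$ when $p=2$. This operation is the identity.

*Proof of Theorem B.* By Theorem A, the group $G$ is computed by $\mathcal F_d(p)\otimes_{\Sigma_p}M/pM$. In the relevant degree this complex has a single generator. Its image under $I$ is the cycle $\bar\tau_p$. Therefore $\xi_{d-1}=\lambda[\bar\tau_p]$ for some $\lambda\in\mathbb F_p$.

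Evaluate on $\iota$. We have $\xi_{d-1}(\iota)=\iota$, and $\iota^{[p]}=\iota$ by Lemma 6. So $\lambda=1$. The Bockstein of $[\bar\tau_p]$ is represented by $\frac1p\partial\bar\tau_p$, and both formulas follow from (6). ∎

The filtration stage cannot be lowered. The class $\xi_{d-1}$ is nonzero, whereas $\mathcal F_{d-1}(p)$ vanishes above degree $(d-2)(p-1)$.

## 7. Proof of Theorem C

By naturality, we may work in the free algebra
$$R=\bigoplus_{n\ge1}\mathcal S_d(n)\otimes_{\Sigma_n}V^{\otimes n},$$
where $V$ has $\mathbb F_p$-basis $x_1,\dots,x_m$ and zero differential. Let $R^{\rm top}$ be the sum, over all $n$, of the parts of arity $n$ and operadic degree $(d-1)(n-1)$. It is closed under all the operations $\tau_n$.

Define a linear map $c:R^{\rm top}\to\mathbb F_p\langle t_1,\dots,t_m\rangle$ by
$$c\bigl(u(x_{i_1},\dots,x_{i_n})\bigr)=\chi(u)\;t_{i_{a_1}}\cdots t_{i_{a_n}},$$
where $a_1,\dots,a_n$ lists the letters of $u$ in order of first occurrence. This is well defined on coinvariants, because the $x_i$ obey the same Koszul signs as $\iota$. Lemma 6 gives $c\tau=1$.

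We use the following observation twice. A sweep word $w$ has $\mu_w(a,b)\ge d$ for every pair, since each sweep contains both letters. If a two-letter sequence has at most $d$ changes, then any subsequence with $d$ changes begins with the same letter.

**The map $c$ kills boundaries.** Let $w\in\mathcal S_d(n)$ be a word of degree $(d-1)(n-1)+1$. By the observation, all sweep words in $\partial w$ have the same order of first occurrences as $w$. So $c$ sends $(\partial w)(x_{i_1},\dots,x_{i_n})$ to a single monomial times $\chi(\partial w)$. This coefficient is zero because $\mathbb Z\iota$ has zero differential.

**The map $c$ turns $\tau_n$ into multiplication.** We claim that, for $y_j\in R^{\rm top}$,
$$c\bigl(\tau_n(y_1,\dots,y_n)\bigr)=c(y_1)\cdots c(y_n).\tag{7}$$

Let $u,v_1,\dots,v_n$ be words in $\mathcal S_d$ of the degrees defining $R^{\rm top}$. Let $w$ be a sweep word in the operadic composite $u(v_1,\dots,v_n)$. Two letters from the same $v_i$ first occur in $w$ in the same order as in $v_i$. For a letter from $v_i$ and a letter from $v_j$ with $i\ne j$, their subsequence in $w$ is, up to repetitions and renaming, a subsequence of the $i$'s and $j$'s in $u$. By the observation, they first occur in the same order as $i$ and $j$ do in $u$.

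Thus all sweep words in the composite have the same order of first occurrences. It is obtained by substituting the orders of the $v_i$ into the order of $u$. Their total coefficient under $c$, including Koszul signs, is found by replacing every input by $\iota$. It equals $\chi(u)\prod_i\chi(v_i)$. Hence
$$c\bigl(u(y_1,\dots,y_n)\bigr)=\chi(u)\,c(y_{a_1})\cdots c(y_{a_n}).$$
Lemma 6 now gives (7).

**Conclusion.** Let $z\in R^{\rm top}$ be a cycle. The cells of top degree are the relabellings of the $T_n$. So Theorem A gives $z=\tau(f_0)+\partial w$ for some polynomial $f_0$ and some $w\in R$. Applying $c$ shows that $f_0=c(z)$. Therefore $\tau(c(z))$ is a cycle homologous to $z$.

Suppose that $f$ and $g$ are homogeneous and that $\tau f$ and $\tau g$ are cycles. Apply the last statement to the cycles $[\tau f,\tau g]$ and $(\tau f)^{[p]}$. By (7), their images under $c$ are $fg-gf$ and $f^p$. So $\tau(fg-gf)$ is a cycle homologous to $[\tau f,\tau g]$, and $\tau(f^p)$ is a cycle homologous to $(\tau f)^{[p]}$. By Theorem B, the latter represents $\xi_{d-1}(\tau f)$.

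Since each $\tau(t_i)=x_i$ is a cycle, the assertions about $\mathfrak L$ follow by induction. The formula for $\xi_{d-1}^{\,r}(x)$ follows by taking $p$-th powers of one variable repeatedly and applying (4). ∎
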